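\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sharp rates for vanishing interfaces]{Sharp rates and interface motion in the vanishing regime of an asymmetric fast reaction limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system $\partial_tu=\Delta u-ku^{m_1}v^{m_2}$,
$\partial_tv=-ku^{m_3}v^{m_4}$ with segregated initial data, in the whole range
$m_1>m_3$, $m_4<m_2+1$ where the limit as $k\to\infty$ is the heat equation.
We prove that the convergence is uniform, and we determine its exact order in $k$
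for regular nondegenerate data. For the exponents $(m,1,1,1)$ and Lipschitz data,
the optimal rate is $k^{-(m-1)/\min\{m+1,3\}}$. We also show that the interface,
which disappears instantly in the limit, crosses the domain on the time scale
$1/\log k$, and we find its position on that scale. The results hold for
Dirichlet and for Neumann boundary conditions.
\end{abstract}
\maketitle

\section{Introduction}

Two substances that react much faster than they diffuse tend to occupy separate
regions, which meet along thin reaction fronts. The fast reaction limit describes
this situation by letting a rate parameter $k$ tend to infinity. In a balanced
system the same term is removed from both equations. Their difference is then
free of $k$, and one is led to a problem of Stefan type; see Evans \cite{Evans},
Hilhorst, van der Hout and Peletier \cite{HHP}, and Dancer, Hilhorst, Mimura and
Peletier \cite{DHMP}. Bazant and Stone \cite{BS} analyzed the inner structure of
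the front when one reactant is immobile. Convergence rates are known for some
other kinds of fast reaction; see for instance \cite{Bouton,HTT}.

For unbalanced systems there is no such cancellation. Iida, Monobe, Murakawa and
Ninomiya \cite{IMMN} studied the model
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu_k=\Delta u_k-ku_k^{m_1}v_k^{m_2},\\
\partial_tv_k=-ku_k^{m_3}v_k^{m_4},
\end{cases}
\qquad m_1,m_2,m_3,m_4\ge1,
\end{equation}
with segregated initial data. They found that the interface may vanish, move or
stay fixed, according to the exponents. Hayashi \cite{Hayashi} derived the same
three behaviors from particle systems. For the exponents $(m,1,1,1)$, the
interface was shown to vanish for $m>3$ in \cite{IMMN}, and by Tsukamoto for $m>2$
in \cite{Tdis} and for all $m>1$ in \cite{Tvan}. The main theorems of \cite{Tvan}
state that $u_k$ converges uniformly to the solution of the heat equation and that
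$v_k$ tends to zero at positive times.

After treating a stationary regime in \cite{Tstat} and a critical one in
\cite{Tper}, Tsukamoto \cite{Tcla} recently classified the limits for all
exponents. The limit problem is the heat equation in the whole domain precisely
when
\begin{equation}\label{eq:range}
m_1>m_3,\qquad m_4<m_2+1 .
\end{equation}
In this range, \cite[Theorem~1.1(i)]{Tcla} gives convergence in
$C([0,T];L^r)$ for $r<\infty$, by an argument based on energy estimates. These
theorems give no rate of convergence, and they do not describe how the interface
disappears.

In this paper we prove uniform convergence throughout \eqref{eq:range}, find the
optimal rate, and determine the motion of the interface.

Let $\Omega\subset\R^n$ be a bounded domain with $C^2$ boundary, and put
$Q_T=\Omega\times(0,T)$. We impose either $u_k=0$ or $\partial_\nu u_k=0$ on
$\partial\Omega$. The initial data satisfy
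\begin{equation}\label{eq:data}
u_0\in C(\overline\Omega),\quad v_0\in L^\infty(\Omega),\quad u_0,v_0\ge0,\quad
u_0v_0\equiv0,\quad u_0\not\equiv0,\quad v_0\not\equiv0,
\end{equation}
and $u_0=0$ on $\partial\Omega$ in the Dirichlet case. Let $h$ be the solution of
the heat equation with the same initial and boundary data as $u_k$. Let
$K\subset\overline\Omega$ be the essential support of $v_0$, so that $u_0=0$ on
$K$, and let $d_0=\dist(\cdot,\supp u_0)$. For $\gamma>0$ we consider the following
conditions.
\begin{itemize}
\item[(G)] \emph{Growth.} There is $H>0$ such that
$u_0\le H\dist(\cdot,K)^\gamma$ in $\Omega$.
\item[(N)] \emph{Nondegeneracy at one point.} There are $x_0\in\Omega$ and $c_0>0$
such that, for all small $r$, the ball $B_r(x_0)$ contains two balls $B',B''$ of
radius $c_0r$ with $u_0\ge c_0r^\gamma$ in $B'$ and $v_0\ge c_0$ in $B''$.
\item[(T)] \emph{Thin interface.} There are $C,\epsilon_0>0$ such that
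$|K\cap B_\ell(x)\cap\{d_0\le r\}|\le C(r/\ell)^{\epsilon_0}\ell^n$ for all
$x\in\Omega$ and $0<r<\ell$.
\end{itemize}
Condition (G) is automatic if $u_0\in C^{0,\gamma}(\overline\Omega)$ and
$\gamma\le1$. Condition (T) holds if $\{u_0>0\}$ has Lipschitz boundary. All three
hold, for example, if $B\Subset\Omega$ is a ball,
$u_0=\dist(\cdot,\Omega\setminus B)^\gamma$ and $v_0=\one_{\Omega\setminus B}$.

Define
\begin{gather*}
\alpha=m_1-m_3,\qquad \beta=\frac{m_2+1-m_4}{m_4-1},\qquad
\sigma=\frac{\min\{\alpha,1\}}{m_3+1},\qquad \sigma_*=\min\{\sigma,\beta\},\\
\frac1\theta=m_3+\frac{(1-\alpha)_+}{\sigma_*},\qquad
\kappa=m_3+\frac2\gamma,\qquad
\rho=\max\{\alpha,1\}\Bigl(\frac1\theta+\frac2\gamma\Bigr)^{-1},
\end{gather*}
with $\beta=\infty$ and $k^{-\beta}=0$ if $m_4=1$. Finally, set
\[
\e_k=\begin{cases}
k^{-\rho}(\log k)^{\rho/\beta}&\text{if $\alpha<1$ and $\beta=\sigma$},\\
k^{-\rho}&\text{otherwise}.
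\end{cases}
\]
Our results are the following. In each of them \eqref{eq:range} and
\eqref{eq:data} are assumed, $T>0$ is arbitrary, and either boundary condition is
allowed.

\begin{theorem}\label{thm:upper}
\textup{(i)} As $k\to\infty$, $u_k\to h$ uniformly in $\overline{Q_T}$. For
$0<\tau<T$ and $\Omega_0\Subset\Omega$, $v_k\to0$ uniformly in
$\Omega_0\times[\tau,T]$. In the Neumann case one may take $\Omega_0=\Omega$.

\textup{(ii)} Assume \textup{(G)}. If $\alpha\ne\kappa\beta$, or if \textup{(T)}
holds, then there is $C>0$ such that
\[
0\le h-u_k\le C(\e_k+k^{-\beta})\qquad\text{in $Q_T$, for all $k\ge2$.}
\]
In the remaining case, this holds with $k^{-\beta}\log k$ in place of
$k^{-\beta}$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Assume \textup{(G)} and \textup{(N)}. Then there is $c>0$ such that
\[
\sup_{Q_T}(h-u_k)\ge c(\e_k+k^{-\beta})\qquad\text{for all large $k$.}
\]
\end{theorem}

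For $x\in\Omega$, let $d(x)$ be the infimum of the lengths of paths in $\Omega$
from $x$ to $\{u_0>0\}$.

\begin{theorem}\label{thm:front}
Let $s>0$ and $x\in\Omega$.

\textup{(i)} If $d(x)<2\sqrt{\theta s}$, then $v_k(\cdot,s/\log k)\to0$ uniformly
near $x$.

\textup{(ii)} Let $d(x)>2\sqrt{\theta s}$. If $\alpha<1$, assume also that $v_0$ is
bounded below by a positive constant near $x$. Then $v_k(\cdot,s/\log k)\to v_0$
uniformly near $x$.
\end{theorem}

Thus, under (G), (N) and (T), the error has the exact order $\e_k+k^{-\beta}$ for
every quadruple in \eqref{eq:range}. In particular, the logarithm in $\e_k$ cannot
be removed. When $\alpha=\kappa\beta$ and (T) fails, the two bounds may differ by
a factor $\log k$, and we do not determine the exact order in that case.
Theorem~\ref{thm:front} says that the interface reaches $x$ at time
$(1+o(1))\,d(x)^2/(4\theta\log k)$.

For the system $(m,1,1,1)$ of \cite{Tvan} and Lipschitz $u_0$ (that is,
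$\gamma=1$), we have $\e_k=k^{-\rho}$, $k^{-\beta}=0$, and
\[
(\rho,\theta)=\Bigl(\frac{m-1}{m+1},\frac{m-1}{3-m}\Bigr)\quad(1<m\le2),\qquad
(\rho,\theta)=\Bigl(\frac{m-1}{3},1\Bigr)\quad(m\ge2).
\]
The value $m=2$, where the method of \cite{Tdis} stopped, is therefore a true
threshold. For $m\ge2$ the interface moves, to leading order, as if $u_k$ were
equal to $h$. For $m<2$ it is slowed down by the reaction.

Let us describe the method and its relation to earlier work. The error $h-u_k$ is
the heat potential of the reaction term. We split this term into a part near the
front, which produces $\e_k$, and a part behind it, which produces $k^{-\beta}$.
The first part is controlled by an energy identity whose global form appears in
\cite[Lemma~2.1]{Tcla}. There it serves to bound $\nabla u_k$ and $\partial_tu_k$
in $L^2$. Here we keep the dissipation term of order $k^2$, which measures the size
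of $u_k$ at the moment when $v_k$ is consumed, and we localize it at every
parabolic scale. This bounds time averages of the error at each point, and the
maximum principle then bounds the error itself. When $\alpha<1$, the lower bound
comes from a radial barrier. For Theorem~\ref{thm:front} we propagate positivity
along a chain of balls, as was done with annuli in \cite{Tvan}. Our chain has about
$\log k$ links, and we keep track of the Gaussian constant, as in proofs of
Varadhan's formula \cite{Var}.

Section~2 contains the comparison principle, estimates for $h$, and the barrier.
In Section~3 we establish the main error estimate and deduce the three theorems.

\section{Comparison principle and auxiliary estimates}

We drop the subscript $k$. In order to rescale later, we introduce a second
parameter $\mu>0$ and consider
\begin{equation}\label{eq:mu}
\partial_tu=\Delta u-R,\qquad \partial_tv=-ku^{m_3}v^{m_4},\qquad
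R:=\mu ku^{m_1}v^{m_2}.
\end{equation}
Constants $C,c>0$ never depend on $k$ or $\mu$. We put $V=\|v_0\|_\infty$ and
choose a representative of $v_0$ with $0\le v_0\le V\one_K$. Let $S(t)$ be the heat
semigroup with the given boundary condition, and let $G(x,y,t)$ be its kernel.

The usual contraction argument gives a unique global solution (see
\cite[Theorem~2.1]{Tper}; the argument applies equally to bounded $v_0$). It
satisfies $0\le u\le h$ and $0\le v\le v_0$. The error
\[
z:=h-u=\int_0^tS(t-s)R(s)\,ds
\]
is continuous on $\overline{Q_T}$ and belongs to $W^{2,1}_p(Q_T)$ for all
$p<\infty$. Note that $R$ vanishes outside $K$.

If $m_4=1$, then \emph{from now on we give $\beta$ the finite value $\alpha+1$}.
This does not change $\sigma_*,\theta,\rho$ or $\e_k$. It also gives
$\beta>\sigma$, $\alpha\ne\kappa\beta$ and $k^{-\beta}\le\e_k$, so the theorems are
unaffected. Solving the equation for $v$, we find in all cases
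\begin{equation}\label{eq:v}
v(x,t)^{m_2}\le C\Bigl(k\int_0^tu(x,s)^{m_3}\,ds\Bigr)^{-1-\beta}.
\end{equation}
For $\xi>0$ define
\[
\omega(\xi)=\begin{cases}
\xi^{\sigma_*}&\text{if }\beta\ne\sigma,\\
\xi^{\sigma}\bigl(1+\log_+(1/\xi)\bigr)&\text{if }\beta=\sigma.
\end{cases}
\]
Then $\xi^\beta\le\omega(\xi)\le C$ for $\xi\le1$. Since $\sigma_*\le1/2$, we have
\begin{equation}\label{eq:omega}
\omega(a\xi)\le C\max\{a^{1/2},a^{\sigma_*/2}\}\,\omega(\xi)\qquad(a,\xi>0).
\end{equation}
Moreover,
\begin{equation}\label{eq:omegaint}
\int_0^V\min\{1,\xi v^{1-m_4}\}^\sigma v^{m_2-m_4}\,dv\le C\omega(\xi).
\end{equation}
This is clear for $m_4=1$. For $m_4>1$, the substitution $y=v^{m_4-1}$ turns the
integral into a multiple of $\int_0^{V^{m_4-1}}\min\{1,\xi/y\}^\sigma y^{\beta-1}\,dy$,
and \eqref{eq:omegaint} follows.

The next lemma is \cite[Theorem~2.2]{Tper}, apart from the factor $\mu$; see also
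\cite[Theorem~2.1]{Tvan}.

\begin{lemma}\label{lem:comp}
Let $\Omega'$ be $\Omega$ or a ball. Let
$\underline u,\overline u,\underline v,\overline v$ be bounded and nonnegative in
$\Omega'\times(0,T)$. Suppose that $\underline u,\overline u$ belong to
$C([0,T];L^2)$, and to $W^{2,1}_2$ away from $t=0$, and that
$\underline v,\overline v$ are Lipschitz in $t$. Assume
\begin{align*}
\partial_t\underline u&\le\Delta\underline u-\mu k\underline u^{m_1}\overline v^{m_2},
&\partial_t\overline v&\ge-k\underline u^{m_3}\overline v^{m_4},\\
\partial_t\overline u&\ge\Delta\overline u-\mu k\overline u^{m_1}\underline v^{m_2},
&\partial_t\underline v&\le-k\overline u^{m_3}\underline v^{m_4}.
\end{align*}
Assume also that $\underline u\le\overline u$ on $\partial\Omega'$, or that
$\partial_\nu\underline u\le\partial_\nu\overline u$ there. If
$\underline u\le\overline u$ and $\underline v\le\overline v$ at $t=0$, then these
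inequalities hold for all $t\in(0,T)$.
\end{lemma}

\begin{proof}
Test the differences of the inequalities with $U=(\underline u-\overline u)_+$ and
$W=(\underline v-\overline v)_+$. The reaction terms are increasing and locally
Lipschitz in each variable. Hence $\frac{d}{dt}\int(U^2+W^2)$ is at most a constant
times $\int UW$, and Gronwall's inequality gives $U=W=0$.
\end{proof}

We use the standard Gaussian bounds
\begin{equation}\label{eq:gauss}
|\partial_t^jG(x,y,t)|\le C_jt^{-n/2-j}e^{-c_j|x-y|^2/t}
\qquad(x,y\in\Omega,\ 0<t\le T,\ j\ge0),
\end{equation}
which hold for both boundary conditions; see \cite[Chapter~3]{Dbook}, \cite{Dav}
and \cite[Chapter~6]{Ouh}. If (G) holds and $x\in K$, then
$u_0(y)\le H|x-y|^\gamma$, and $u_0(y)=0$ for $|x-y|<d_0(x)$. Therefore
\begin{equation}\label{eq:hder}
|\partial_t^jh(x,t)|\le C_jt^{\gamma/2-j}e^{-d_0(x)/\sqrt t}
\qquad(x\in K\cap\Omega,\ 0<t\le T).
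\end{equation}
Fix an integer $J\ge2$ so large that $\eta:=\gamma/(2J)$ satisfies
\begin{equation}\label{eq:eta}
\eta\le\tfrac12,\qquad \beta':=\beta-\eta(1+\beta)>0 .
\end{equation}
We write
\[
\av{f}{w}(x,t)=\frac1w\int_{t-w}^tf(x,s)\,ds,\qquad
w(t,\xi)=\frac t2\bigl(\xi t^{-\gamma/2}\bigr)^{1/J}.
\]
The following interpolation inequality is of Landau--Kolmogorov type.

\begin{lemma}\label{lem:interp}
Assume \textup{(G)}. There is $C_0\ge1$ such that, for $x\in K\cap\Omega$,
$0<t\le T$, $0<\xi\le t^{\gamma/2}$ and $w=w(t,\xi)$,
\[
h(x,t)\le C_0t^{\gamma/2},\qquad
\sup_{[t-w,t]}\bigl(h(x,\cdot)+w|\partial_th(x,\cdot)|\bigr)
\le C_0\bigl(\av{h}{w}(x,t)+\xi\bigr).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:hder}. Let $p$ be the Taylor polynomial of
$h(x,\cdot)$ of degree $J-1$ at $t$. Since $w\le t/2$, \eqref{eq:hder} gives
\[
|h-p|+w|\partial_th-p'|\le Cw^Jt^{\gamma/2-J}\le C\xi\qquad\text{on }[t-w,t].
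\]
By scaling and the equivalence of norms on polynomials of degree at most $J-1$, we
have $|p|+w|p'|\le C\av{|p|}{w}(t)$ on this interval. Finally,
$\av{|p|}{w}\le\av{h}{w}+C\xi$ because $h\ge0$.
\end{proof}

We next construct a barrier. It shows that, for $\alpha<1$, the front cannot cross
a ball of radius $r$ in a time much shorter than $r^2$ unless $u$ becomes at least
of order $\Psi(kr^2)$, where
\[
\Psi(\Gamma)=\begin{cases}
\Gamma^{-\theta}&\text{if }\beta\ne\sigma,\\
\Gamma^{-\theta}(\log\Gamma)^{\theta/\beta}&\text{if }\beta=\sigma.
\end{cases}
\]

\begin{lemma}\label{lem:barrier}
Let $\alpha<1$, $\mu=1$ and $c_0>0$. There is $c_1>0$ with the following property.
Suppose that $v_0\ge c_0$ in $B_r(x_1)\Subset\Omega$, that $\Gamma:=kr^2$ is large,
that $0<t_1\le r^2/(16n)$, and that
\[
u\le c_1\Psi(\Gamma)\qquad\text{on }\partial B_r(x_1)\times(0,t_1).
\]
Then, uniformly for $x\in B_{r/4}(x_1)$ as $\Gamma\to\infty$,
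\[
u(x,t_1)=o(\Psi(\Gamma)),\qquad k\int_0^{t_1}u(x,t)^{m_3}\,dt=o(1).
\]
\end{lemma}

\begin{proof}
We first choose an increasing profile $\Phi$. For $\xi\ge0$ let
\[
\Phi(\xi)=\begin{cases}
1+\xi&\text{if }\beta>\sigma,\\
(1+\xi)\bigl(\log(e+\xi)\bigr)^{1/(1-\beta)}&\text{if }\beta=\sigma,\\
(1+\xi)^{j},\quad j=\dfrac{1-\beta}{1-\alpha+m_3\beta},&\text{if }\beta<\sigma.
\end{cases}
\]
For $\xi<0$ let $\Phi(\xi)=(1-\Phi'(0+)\xi/p)^{-p}$, where $p=2/(m_1-1)$. Then
$\Phi\in W^{2,\infty}_{\rm loc}(\R)$. Since $\alpha<1$, we have $pm_3>2$, so
$Y(\xi)=\int_{-\infty}^\xi\Phi^{m_3}$ is finite. Let $F$ solve $F'=-F^{m_4}$,
$F(0)=c_0$. We claim that
\begin{equation}\label{eq:profile}
\Phi''\le C_*\Phi^{m_1}F(Y)^{m_2}\qquad\text{a.e. in }\R
\end{equation}
for some $C_*>0$. For $\xi<0$, $\Phi''$ is a multiple of $\Phi^{m_1}$ and $Y$ is
bounded, so the claim holds. For $\xi>0$ it is trivial if $\beta>\sigma$. If
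$\beta\le\sigma$, then $m_4>1$ and $F(Y)^{m_2}\ge c(1+Y)^{-1-\beta}$. Also
$1+Y\le C(1+\xi)\Phi^{m_3}$. It therefore suffices to check that
\[
\Phi''\le C\Phi^{\alpha-m_3\beta}(1+\xi)^{-1-\beta}.
\]
For $\beta<\sigma$ this follows from $j-2=j(\alpha-m_3\beta)-1-\beta$. For
$\beta=\sigma$ we have $\alpha-m_3\beta=\beta$, and both sides are of order
$(1+\xi)^{-1}(\log(e+\xi))^{\beta/(1-\beta)}$. This proves \eqref{eq:profile}.

Now put
\[
\psi=\frac{|x-x_1|^2+2nt}{r^2}-\frac12,\qquad
\delta=\Bigl(\frac{n^2}{C_*\Gamma}\Bigr)^{1/(m_3+1-\alpha)},\qquad
\lambda=\frac{\Gamma\delta^{m_3}}{2n}=\frac{n\delta^{\alpha-1}}{2C_*},
\]
and define $\overline u=\delta\Phi(\lambda\psi)$ and
$\underline v=F(Y(\lambda\psi))$. We have
$\partial_tY(\lambda\psi)=k\overline u^{m_3}$, and hence
$\partial_t\underline v=-k\overline u^{m_3}\underline v^{m_4}$. The function $\psi$
solves the heat equation, and $|\nabla\psi|\le2/r$ in $B_r(x_1)$. Thus
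\eqref{eq:profile} and the choice of $\delta$ give
\[
\partial_t\overline u-\Delta\overline u=-\delta\lambda^2\Phi''|\nabla\psi|^2
\ge-\frac{4C_*\delta\lambda^2}{r^2}\Phi^{m_1}\underline v^{m_2}
=-k\overline u^{m_1}\underline v^{m_2}.
\]
At $t=0$ we have $\overline u\ge0=u_0$ and $\underline v\le c_0\le v_0$ in
$B_r(x_1)$. On $\partial B_r(x_1)$ we have $\overline u\ge\delta\Phi(\lambda/2)$.

The quantity $\delta\Phi(\lambda/2)$ is comparable to $\Psi(\Gamma)$. Indeed,
$\theta(m_3+1-\alpha)$ equals $\alpha$ if $\beta\ge\sigma$, and equals
$1-j(1-\alpha)$ if $\beta<\sigma$; moreover $\theta/\beta=1/(1-\beta)$ if
$\beta=\sigma$. So for a suitable $c_1$, Lemma~\ref{lem:comp} yields
$u\le\overline u$ in $B_r(x_1)\times(0,t_1]$.

In $B_{r/4}(x_1)\times(0,t_1]$ we have $\psi\le-1/4$. There $u\le\delta$ and
$k\int_0^{t_1}u^{m_3}\,dt\le Y(-\lambda/4)$. Since $\lambda\to\infty$ as
$\Gamma\to\infty$, both assertions follow.
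\end{proof}

\section{Proofs of the main theorems}

The upper bounds rest on the following lemma. It estimates the error in terms of
an amplitude $A$ which is itself defined by the error.

\begin{lemma}\label{lem:main}
Assume \textup{(G)}, and let $T\ge2$. There are $\epsilon\in(0,1)$ and $C>0$ such
that the following holds for all $k\ge1$ and $\mu>0$. Put
\[
E=\sup_{Q_T}z,\qquad A=\max\{\epsilon E,k^{-1/\kappa}\},\qquad N=kA^\kappa .
\]
Then $A\le1$, $1\le N\le k$, and
\begin{equation}\label{eq:main}
E\le C\Theta,\qquad\text{where}\quad
\Theta:=\mu\bigl(A^\alpha\omega(1/N)+k^{-\beta}\mathcal L\bigr).
\end{equation}
Here $\mathcal L=1$ if $\alpha\ne\kappa\beta$ or \textup{(T)} holds, and
$\mathcal L=1+\log(1/A)$ otherwise.
\end{lemma}

\begin{proof}
We fix $\epsilon$ in Step~4, subject to $\epsilon\|u_0\|_\infty\le1$; this gives
$A\le1$. The constants $C$ may depend on $\epsilon$, but $C_0,C_1,C_2$ do not. We
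may assume that $\Theta\le E$. Extend $z$ by zero to $t<0$, and set
\[
\tau=A^{2/\gamma},\qquad \overline E=\sup_{Q_T}\av{z}{\tau},\qquad
b=A+4\overline E .
\]
Then $N=kA^{m_3}\tau$, $\overline E\le E\le CA$ and $A\le b\le CA$. Covering a time
interval by intervals of length $\tau$, we see that
\begin{equation}\label{eq:avz}
\av{z}{w}\le2\overline E\le b/2\qquad\text{for }w\ge\tau/2 .
\end{equation}
For $x\in K\cap\Omega$ and $\tau\le t\le T$, define
\[
w(t)=w(t,A)=\frac\tau2\Bigl(\frac t\tau\Bigr)^{1-\eta},\qquad
g=\av{h}{w(t)},\qquad \chi=\min\{1,(2-g/b)_+\},
\]
and split $R=R_1+R_2$ with $R_1=\chi R$ and $R_2=(1-\chi)R$. We have
\[
\partial_tg=\int_0^1\partial_th(x,t-sw(t))\,(1-sw'(t))\,ds,\qquad 0\le w'\le\tfrac12 .
\]
Hence Lemma~\ref{lem:interp} gives
\begin{equation}\label{eq:cold}
u\le h\le3C_0b,\qquad |\partial_th|+b|\partial_t\chi|\le\frac{CA}{w(t)}
\qquad\text{a.e. on }\{g\le2b\}.
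\end{equation}

\smallskip
\emph{Step 1. The reaction behind the front.} We show that
\begin{equation}\label{eq:tail}
R\le\frac{C\Theta}{t}\quad\text{on }\{g\ge b\},\qquad
\int_\tau^tS(t-s)R_2(s)\,ds\le C\Theta\quad(\tau\le t\le T).
\end{equation}
Suppose that $g(x,t)\ge b$. We claim that there is $\xi\in[A,t^{\gamma/2}]$ such
that, with $w=w(t,\xi)$,
\begin{equation}\label{eq:xi}
h(x,t)\le C\xi,\qquad \av{h}{w}(x,t)\ge\max\{\xi,b\}.
\end{equation}
If $h(x,t)\le2C_0b$, take $\xi=A$. Otherwise take $\xi=h(x,t)/(2C_0)$. Then
$b\le\xi\le t^{\gamma/2}$, and Lemma~\ref{lem:interp} gives $\av{h}{w}\ge\xi$. This
proves the claim.

Since $w\ge\tau/2$, \eqref{eq:avz} and \eqref{eq:xi} imply $\av{u}{w}\ge\xi/2$. By
Jensen's inequality, $\int_0^tu^{m_3}\ge w(\xi/2)^{m_3}$. Thus \eqref{eq:v} yields
\begin{equation}\label{eq:tail1}
tR\le C\mu kt\,\xi^{m_1}(kw\xi^{m_3})^{-1-\beta}
\le C\mu k^{-\beta}t^{\gamma(\alpha-\kappa\beta)/2}\bigl(\xi t^{-\gamma/2}\bigr)^q,
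\end{equation}
where $q=\alpha-\kappa\beta+2\beta'/\gamma$. The right-hand side is monotone in
$\xi$. Evaluating it at $\xi=A$ and at $\xi=t^{\gamma/2}$, we obtain
\[
tR\le C\mu\Bigl(A^\alpha N^{-\beta}(\tau/t)^{\beta'}
+k^{-\beta}t^{\gamma(\alpha-\kappa\beta)/2}\Bigr).
\]
Recall that $k^{-\beta}\tau^{\gamma(\alpha-\kappa\beta)/2}=A^\alpha N^{-\beta}$ and
$N^{-\beta}\le\omega(1/N)$. The first bound in \eqref{eq:tail} follows. Integrating
against $dt/t$ over $(\tau,T)$ gives the second one, except when
$\alpha=\kappa\beta$ and (T) holds.

In that case $q>0$. By \eqref{eq:xi} and \eqref{eq:hder},
$\xi t^{-\gamma/2}\le Ce^{-d_0/\sqrt t}$. So \eqref{eq:tail1} gives
\[
R_2(s)\le C\mu k^{-\beta}s^{-1}\one_Ke^{-qd_0/\sqrt s}.
\]
The times $s\in(t/2,t)$ contribute at most $C\mu k^{-\beta}$. For $s<t/2$, we split
$K$ according to whether $d_0\le(st)^{1/4}$ or not. Applying \eqref{eq:gauss}, and
(T) on the balls $B_{j\sqrt t}(x)$ for $j\ge1$, we get
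\[
S(t-s)\bigl[\one_Ke^{-qd_0/\sqrt s}\bigr]\le C(s/t)^{\epsilon_0/4}+e^{-q(t/s)^{1/4}}.
\]
The integral of this against $ds/s$ over $(0,t/2)$ is a finite constant. This
completes the proof of \eqref{eq:tail}.

\smallskip
\emph{Step 2. A local energy estimate.} Let $s\ge\tau$, and let $I=(t_0,t_1)$
satisfy
\begin{equation}\label{eq:I}
\max\{s,2\tau\}\le t_0<t_1\le\min\{T,t_0+2s\}.
\end{equation}
Let $x_*\in\Omega$, $0<r\le1$, $\ell=\sqrt{rs}$ and
$\phi(x)=\ell^{-n}e^{-|x-x_*|/\ell}$. We show that there is a constant
$\lambda_0\ge1$ such that, for all $\lambda\ge\lambda_0$,
\begin{equation}\label{eq:local}
\int_I\int_\Omega\phi R_1\le
C\mu A^\alpha\omega\Bigl(\frac{\lambda}{rN}\sqrt{\frac\tau s}\Bigr)
+\frac{CE}{\lambda r}.
\end{equation}

Double integrals below are over $\Omega\times(t_0-s/2,t_1)$, where
$t\ge\max\{\tau,s/2\}$. Put
\[
\zeta(t)=\min\Bigl\{1,\frac{2(t-t_0)+s}{s}\Bigr\},\qquad
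\Lambda=\frac{A}{r\sqrt{s\tau}},\qquad X=ku^{m_3+1}v^{m_4-1},
\]
\[
M=\iint\zeta\phi R_1,\qquad Z=\iint\zeta^2\phi XR_1 .
\]
We have $\int\phi\le C$, $|\nabla\phi|\le\phi/\ell$ and $0\le\zeta'\le2/\ell^2$.
Since $\eta\le1/2$, we also have $A/w(t)+A/\ell^2\le C\Lambda$. By \eqref{eq:tail}
and $\Theta\le E$, the bound $R\le CE/s$ holds on $\{g\ge b\}$.

First we test $\partial_tz-\Delta z=R$ with $\zeta\phi z$. Using $0\le z\le E$ and
Young's inequality, we find
\begin{equation}\label{eq:cacc}
\iint\zeta\phi|\nabla z|^2\le\frac{C}{\ell^2}\iint\phi z^2+2E\iint\zeta\phi R
\le CE\Bigl(M+\frac Er\Bigr).
\end{equation}
Next we test with $\zeta^2\phi\,\partial_tz$, which is justified by mollification in
time. No lateral boundary terms appear under either boundary condition, and we
obtain
\begin{equation}\label{eq:energy}
\frac12\iint\zeta^2\phi(\partial_tz)^2\le
\frac C{\ell^2}\iint\zeta\phi|\nabla z|^2+\iint\zeta^2\phi R\,\partial_tz .
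\end{equation}
Let $P=uR/(m_1+1)$. The equation for $v$ gives
$R\,\partial_tu=\partial_tP+\frac{m_2}{m_1+1}XR$. Since $z=h-u$, it follows that
\[
R\,\partial_tz=R_2\,\partial_tz+R_1\,\partial_th-\chi\,\partial_tP
-\frac{m_2}{m_1+1}XR_1 .
\]
We estimate the first three terms on the right. Young's inequality and
\eqref{eq:cold} give
\[
\iint\zeta^2\phi R_2\,\partial_tz\le\frac12\iint\zeta^2\phi(\partial_tz)^2+\frac{CE^2}s,
\qquad
\iint\zeta^2\phi R_1\,\partial_th\le C\Lambda M .
\]
In the third term we integrate by parts in time. The boundary term at $t_1$ is
nonpositive. By \eqref{eq:cold}, $\chi P\le CAR_1$. Moreover, $\partial_t\chi$
vanishes a.e.\ outside $\{b\le g\le2b\}$, and there $P\le CAE/s$. Hence
\[
-\iint\zeta^2\phi\chi\,\partial_tP
\le\iint\bigl(2\zeta\zeta'\chi+\zeta^2|\partial_t\chi|\bigr)\phi P
\le C\Lambda(M+E).
\]
We insert these bounds and \eqref{eq:cacc} into \eqref{eq:energy}. Since
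$E/s\le E/\ell^2\le C\Lambda$, we arrive at
\begin{equation}\label{eq:Z}
Z\le C\Lambda\Bigl(M+\frac Er\Bigr).
\end{equation}

It remains to bound $M$ in terms of $Z$. The set $\{\zeta X\ge\lambda\Lambda\}$
contributes at most $Z/(\lambda\Lambda)$ to $M$. At points where
$\zeta X<\lambda\Lambda$ and $R_1>0$, we have $u\le CA$ and
\[
(u/A)^{m_3+1}\le\zeta^{-1}\xi v^{1-m_4},\qquad
\xi:=\frac{\lambda\Lambda}{kA^{m_3+1}}=\frac{\lambda}{rN}\sqrt{\frac\tau s}.
\]
Since $(m_3+1)\sigma\le\alpha$ and $\sigma\le1$, this implies
$\zeta u^\alpha\le CA^\alpha\min\{1,\xi v^{1-m_4}\}^\sigma$. Now
$R=\mu u^\alpha v^{m_2-m_4}(-\partial_tv)$, so for each $x$ we may use $v$ in place
of $t$ as the variable of integration. By \eqref{eq:omegaint}, these points
contribute at most $C\mu A^\alpha\omega(\xi)$. Together with \eqref{eq:Z}, this
gives
\[
M\le C\mu A^\alpha\omega(\xi)+\frac C\lambda\Bigl(M+\frac Er\Bigr),
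\]
and \eqref{eq:local} follows once $\lambda_0$ is large enough.

\smallskip
\emph{Step 3. Summation over scales.} Write
$z=z_{\rm in}+z_{\rm tail}+z_{\rm far}+z_{\rm near}$. At time $t$, these four terms
are the parts of the Duhamel integral that come, respectively, from
\begin{itemize}
\item $R$ on $(0,\min\{2\tau,t\})$,
\item $R_2$ on $(2\tau,t)$,
\item $R_1$ on $(2\tau,t-\tau)$,
\item $R_1$ on $(\max\{2\tau,t-\tau\},t)$.
\end{itemize}
Intervals with reversed endpoints are understood to be empty. By Step~1,
$z_{\rm tail}\le C\Theta$. We claim that, for $\lambda\ge\lambda_0$,
\begin{equation}\label{eq:sum}
z_{\rm far}+\av{z_{\rm near}}{\tau}\le C\lambda^{1/2}\Theta+CE/\lambda
\qquad\text{in }Q_T .
\end{equation}
Note that, by \eqref{eq:gauss}, $G(x_*,\cdot,t')\le C\phi$ for
$\ell^2\le t'\le\min\{2\ell^2,T\}$.

Up to a null set, $(2\tau,t-\tau)$ is covered by the intervals
\[
(s,2s)\cap(2\tau,t/2),\qquad (t-2s,t-s)\cap(\max\{2\tau,t/2\},t),
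\]
where $s=2^j\tau$ and $j\ge0$. Each nonempty one, say $I=(t_0,t_1)$, satisfies
\eqref{eq:I}, $t_1-t_0\le s$ and $t_1\le t-s$. For $t'\in I$ we write
\[
S(t-t')=S(t-t_1-s)\,S(t_1+s-t'),\qquad s\le t_1+s-t'\le2s .
\]
The first factor is a contraction in $L^\infty$. So $I$ contributes to
$z_{\rm far}$ at most $C\sup_{x_*}\int_I\int\phi R_1$, with $r=1$. We apply
\eqref{eq:local} with $\lambda2^{j/4}$ in place of $\lambda$. By \eqref{eq:omega},
\[
z_{\rm far}\le C\sum_{j\ge0}\Bigl(\mu A^\alpha\omega\Bigl(\frac{\lambda2^{-j/4}}N\Bigr)
+\frac{2^{-j/4}E}\lambda\Bigr)\le C\lambda^{1/2}\Theta+\frac{CE}\lambda .
\]

For the near part, let $I=(\max\{2\tau,t-2\tau\},t)$. Fubini's theorem gives
\[
\av{z_{\rm near}}{\tau}(\cdot,t)\le\int_0^1S(r\tau)\Bigl[\int_IR_1(t')\,dt'\Bigr]dr .
\]
We apply \eqref{eq:local} with $s=\tau$ and with $\lambda r^{-1/2}$ in place of
$\lambda$. By \eqref{eq:omega}, the integrand is at most
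$C\lambda^{1/2}r^{-3/4}\Theta+Cr^{-1/2}E/\lambda$. Integration in $r$ completes the
proof of \eqref{eq:sum}.

\smallskip
\emph{Step 4. Conclusion.} Suppose that $0\le f\le R$ and that $h\le a$ on
$\{f>0\}$ for some constant $a\ge0$. Then $z_f=\int_0^tS(t-s)f(s)\,ds$ satisfies
$z_f\le z\le h\le a$ on $\{f>0\}$. Testing its equation with $(z_f-a)_+$ shows that
$z_f\le a$ everywhere. By Lemma~\ref{lem:interp} and \eqref{eq:cold}, we therefore
have
\[
z_{\rm in}\le C_1A,\qquad z_{\rm far}+z_{\rm near}\le3C_0b,
\]
where $C_1=2^{\gamma/2}C_0$. Combining this with \eqref{eq:sum}, we get
\[
E\le C_1A+3C_0(A+4\overline E)+C\Theta,\qquad
\overline E\le C_1A+C\lambda^{1/2}\Theta+CE/\lambda .
\]
Hence
\[
E\le C_2A+C\lambda^{1/2}\Theta+CE/\lambda,
\]
where $C_2$ depends only on $C_0$ and $\gamma$. We now fix $\epsilon\le1/(4C_2)$,
and after that we choose $\lambda$ large. If $A=\epsilon E$, the first and last
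terms on the right are absorbed, and \eqref{eq:main} follows.

Otherwise $N=1$. The sources of $z_{\rm in}$ and $z_{\rm near}$ are bounded by
$C\mu kA^{m_1}$ and act for a time at most $2\tau$. So
\[
z_{\rm in}+z_{\rm near}\le C\mu k\tau A^{m_1}=C\mu A^\alpha\le C\Theta .
\]
By \eqref{eq:sum}, $E\le C\lambda^{1/2}\Theta+CE/\lambda$, and \eqref{eq:main}
follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $T\ge2$. We begin with (ii), and apply Lemma~\ref{lem:main} with
$\mu=1$. Either $E\le Ck^{-\beta}\mathcal L$, or
\begin{equation}\label{eq:alt}
E\le CA^\alpha\omega(1/N).
\end{equation}
Since $1+\log(1/A)\le C\log k$, the first alternative gives the required bound.
So assume \eqref{eq:alt}.

Let $\alpha\ge1$, so that $\rho=\alpha/\kappa$. If $A=\epsilon E$, then
\eqref{eq:alt} and $A\le1$ give $\omega(1/N)\ge c$, that is, $N\le C$. Otherwise
$N=1$. In both cases $A\le Ck^{-1/\kappa}$, and \eqref{eq:alt} yields
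$E\le Ck^{-\alpha/\kappa}=C\e_k$.

Let $\alpha<1$, so that $1/\rho=\kappa+(1-\alpha)/\sigma_*$. If $A=k^{-1/\kappa}$,
then $E\le Ck^{-1/\kappa}\le C\e_k$. If $A=\epsilon E$, then
$A^{1-\alpha}\le C\omega(1/N)$. Since $N\le k$, this gives
\[
A^{\sigma_*/\rho}=A^{1-\alpha+\kappa\sigma_*}\le Ck^{-\sigma_*},
\]
with an additional factor $\log k$ on the right when $\beta=\sigma$. Hence
$E\le CA\le C\e_k$, and (ii) is proved.

For (i), let $\tilde u_0(x)=\min_{y\in\overline\Omega}(u_0(y)+L|x-y|)$. Then
$0\le\tilde u_0\le u_0$, the function $\tilde u_0$ satisfies (G) with $\gamma=1$,
and $\tilde u_0\to u_0$ uniformly as $L\to\infty$. Let $\tilde u_k$ be the first
component of the solution with data $(\tilde u_0,v_0)$. Lemma~\ref{lem:comp} gives
$\tilde u_k\le u_k\le h$. By (ii),
\[
\limsup_{k\to\infty}\,\sup_{Q_T}(h-u_k)\le\|u_0-\tilde u_0\|_\infty .
\]
Letting $L\to\infty$ proves the uniform convergence. Finally, $h$ has a positive
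lower bound on $\Omega_0\times[\tau/2,\tau]$, and on $\Omega\times[\tau/2,\tau]$ in
the Neumann case. The same is then true of $u_k$ for large $k$, and the assertion
on $v_k$ follows from \eqref{eq:v}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $E=\sup_{Q_T}z$, and let $r$ be small. The kernel $G$ dominates the Dirichlet
heat kernel of $B_{2r}(x_0)$. By scaling, for each fixed $a\in(0,1)$ we have
$G\ge cr^{-n}$ on $B_r(x_0)^2\times[ar^2,r^2]$. Together with (N) and
Lemma~\ref{lem:interp}, this gives
\begin{equation}\label{eq:hball}
h\le C_0r^\gamma\ \text{ in }\overline{B''}\times(0,r^2],\qquad
h\ge cr^\gamma\ \text{ in }B''\times[ar^2,r^2].
\end{equation}
Take $a=1/4$. Then either $E\ge cr^\gamma$, or $u\ge cr^\gamma$ in
$B''\times(r^2/4,r^2/2)$. In the second case, Duhamel's formula for $z(x_0,r^2)$
bounds $E$ from below. In all cases we obtain
\begin{equation}\label{eq:dich}
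E\ge c\min\Bigl\{r^\gamma,\ kr^{\gamma m_1+2}\inf_{B''\times(0,r^2)}v^{m_2}\Bigr\}.
\end{equation}

If $m_4>1$, fix $r$. Since $u$ is bounded, $v^{m_2}\ge ck^{-1-\beta}$ in
$B''\times(0,r^2)$. Hence $E\ge ck^{-\beta}$. It remains to prove that
$E\ge c\e_k$.

If $\alpha\ge1$, take $r^\gamma=k^{-1/\kappa}$, so that $kr^{\gamma m_3+2}=1$. By
\eqref{eq:hball}, $k\int_0^{r^2}u^{m_3}\,dt\le C$ in $B''$, and so $v\ge c$ in
$B''\times(0,r^2)$. Then \eqref{eq:dich} gives $E\ge cr^{\gamma\alpha}=c\e_k$.

If $\alpha<1$, take $r^\gamma=c_2\e_k$ with a small constant $c_2>0$, and put
$\Gamma=k(c_0r)^2$. Since $\rho(1+2\theta/\gamma)=\theta$, we have
$2\rho/\gamma<1$. Hence $\Gamma\to\infty$, and
$\log\Gamma/\log k\to1-2\rho/\gamma>0$. By the definitions of $\Psi$ and $\e_k$,
\[
\frac{\Psi(\Gamma)}{r^\gamma}\longrightarrow c_3\,c_2^{-1-2\theta/\gamma}
\qquad(k\to\infty),
\]
where $c_3>0$ does not depend on $c_2$. Fix $c_2$ so small that
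$C_0r^\gamma\le c_1\Psi(\Gamma)$ for large $k$. By \eqref{eq:hball},
Lemma~\ref{lem:barrier} applies in $B''$ with $t_1=(c_0r)^2/(16n)$. It gives
$u(x_1,t_1)=o(r^\gamma)$ at the center $x_1$ of $B''$. On the other hand,
$h(x_1,t_1)\ge cr^\gamma$ by \eqref{eq:hball} with $a=c_0^2/(16n)$. Therefore
$E\ge c\e_k$.
\end{proof}

For the last theorem we need one more lemma, which provides a single link of the
chain of balls.

\begin{lemma}\label{lem:link}
Let $\delta\in(0,1)$ and $0<\theta'<\theta$. There are $L\ge1$ and $k_0$ such that
the following holds for the solution of \eqref{eq:system} with $k\ge k_0$. Suppose
that
\[
k^{-\theta'}\le a\le1,\qquad (\log k)^{-2}\le r\le1,\qquad
B_{3Lr}(y)\Subset\Omega,\qquad t_*\ge\delta r^2,
\]
and that $u\ge a$ in $B_r(y)\times[t_*-\delta r^2,t_*]$. Then
\[
u\ge ae^{-(1+\delta)L^2/4}\qquad\text{in }B_{(L+1)r}(y)\times[t_*+r^2,t_*+2r^2].
\]
\end{lemma}

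\begin{proof}
Let $\varphi=(1-|x|)_+$, and let $h_\varphi$ solve the heat equation in $B_{3L}$
with zero boundary values and initial value $\varphi$. The corresponding solution
in $\R^n$ is at least $ce^{-(L+2)^2/4}$ in $B_{L+1}\times[1,2]$. For large $L$ it is
at most $Ce^{-(3L-1)^2/8}$ on $\partial B_{3L}\times(0,2]$. Here $c$ and $C$ depend
only on $n$. By the maximum principle, we can fix $L$ such that
\begin{equation}\label{eq:hphi}
h_\varphi\ge4e^{-(1+\delta)L^2/4}\qquad\text{in }B_{L+1}\times[1,2].
\end{equation}

The functions $U(x,t)=u(y+rx,t_*+r^2t)/a$ and $W(x,t)=v(y+rx,t_*+r^2t)$ solve
\eqref{eq:mu} in $B_{3L}\times(0,2)$, with $\mu=a^{\alpha-1}$ and with
$N=ka^{m_3}r^2$ in place of $k$. The definition of $\theta$ gives
\begin{equation}\label{eq:small}
N\ge ka^{1/\theta}r^2\to\infty,\qquad
\mu\,\omega(1/N)\le(ka^{1/\theta}r^2)^{-\sigma_*}(1+\log k)\to0
\end{equation}
as $k\to\infty$, uniformly in $a$ and $r$. By \eqref{eq:v}, we have
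$W(\cdot,0)\le W_1$ in $B_1$, where $W_1^{m_2}=C(\delta N)^{-1-\beta}$. In view of
\eqref{eq:small}, for large $k$,
\begin{equation}\label{eq:W1}
\mu NW_1^{m_2}\le\tfrac12\log2 .
\end{equation}

Let $(\tilde U,\tilde W)$ solve \eqref{eq:mu} in $B_{3L}\times(0,2)$ with the
parameters $(2^{m_3}\mu,2^{-m_3}N)$ in place of $(\mu,k)$, the Dirichlet condition,
and the initial data $(\varphi,V\one_{\{|x|\ge1\}})$. These data satisfy (G) with
$\gamma=1$. We claim that $\tilde U\to h_\varphi$ uniformly. Indeed, if the error
is at least some $E_0>0$, then $\epsilon E_0\le A\le1$ in Lemma~\ref{lem:main}. By
\eqref{eq:omega}, the right-hand side of \eqref{eq:main} is then at most
$C(E_0)\mu\,\omega(1/N)$. By \eqref{eq:small}, this is impossible for large $k$.

Now set $\underline u=2^{-t/2}\tilde U$ and $\overline v=\tilde W+W_1\one_{B_1}$.
We have $\tilde U/2\le\underline u\le1$, and $\tilde W=0$ in $B_1$. Using
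\eqref{eq:W1}, we find
\[
\partial_t\underline u-\Delta\underline u
=-\tfrac12(\log2)\underline u-2^{-t/2}\mu N\tilde U^{m_1}\tilde W^{m_2}
\le-\mu N\underline u^{m_1}\overline v^{m_2},
\]
\[
\partial_t\overline v=-N(\tilde U/2)^{m_3}\tilde W^{m_4}
\ge-N\underline u^{m_3}\overline v^{m_4}.
\]
At $t=0$ we have $\underline u\le U$ and $W\le\overline v$, and on
$\partial B_{3L}$ we have $\underline u=0\le U$. Lemma~\ref{lem:comp} gives
$U\ge\tilde U/2$. The conclusion now follows from \eqref{eq:hphi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:front}]
Put $t_k=s/\log k$.

(i) Choose $D>d(x)$, $0<\theta_1<\theta'<\theta$ and $\delta\in(0,1)$ such that
$(1+\delta)^2D^2<4\theta_1s$. There are a point $y_0\in\Omega$ with $u_0(y_0)>0$ and
a compact subset of $\Omega$ within which every $x'$ near $x$ is joined to $y_0$ by
a path of length at most $D$. Take $L$ from Lemma~\ref{lem:link}, and set
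\[
M=\Bigl\lfloor\frac{4\theta_1\log k}{(1+\delta)L^2}\Bigr\rfloor,\qquad
r=\frac{D}{LM}.
\]
Thus $r$ is of order $1/\log k$. Choose points $y_0,y_1,\dots,y_M=x'$ on the path
with $|y_{i+1}-y_i|\le Lr$. For large $k$, all the balls $B_{3Lr}(y_i)$ are
compactly contained in $\Omega$.

By Theorem~\ref{thm:upper}(i), there is $a_0\in(0,1]$ such that $u\ge a_0$ in
$B_r(y_0)\times[0,\delta r^2]$ for large $k$. Put
\[
a_i=a_0e^{-i(1+\delta)L^2/4},\qquad s_i=\delta r^2+i(1+\delta)r^2 .
\]
For $i\le M$ and large $k$, we have $a_i\ge a_0k^{-\theta_1}\ge k^{-\theta'}$. By
Lemma~\ref{lem:link} and induction,
\[
u\ge a_i\qquad\text{in }B_r(y_i)\times[s_i-\delta r^2,s_i]\qquad(0\le i\le M).
\]
Since $s_M\log k\to(1+\delta)^2D^2/(4\theta_1)<s$, we have $s_M<t_k$ for large $k$.
As $m_3\theta'<1$, it follows that
\[
k\int_0^{t_k}u(x',t)^{m_3}\,dt\ge\delta r^2k^{1-m_3\theta'}\to\infty,
\]
uniformly in $x'$. Now \eqref{eq:v} proves (i).

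(ii) Choose $r>0$ and $D>2\sqrt{\theta s}$ such that $B_{2r}(x)\Subset\Omega$ and
$d\ge D$ in $B_{2r}(x)$. If $\alpha<1$, we also arrange that $v_0$ has a positive
lower bound in this ball. We use the weighted $L^2$ estimate of Gaffney and Davies
(see \cite[Chapter~3]{Dbook}). Since $|\nabla d|\le1$, integration by parts gives
\[
\frac{d}{dt}\int_\Omega e^{2\lambda d}h^2\le2\lambda^2\int_\Omega e^{2\lambda d}h^2
\qquad(\lambda>0).
\]
Take $\lambda=D/(2t_k)$, and recall that $d=0$ on $\{u_0>0\}$. We obtain
\[
\|h(t)\|_{L^2(B_{2r}(x))}\le Ce^{-D^2/(4t_k)}\qquad(0<t\le t_k).
\]
In $B_{2r}(x)$ we have $u_0=0$, so $h$ extended by zero to $t<0$ solves the heat
equation there. The interior estimate for the heat equation then gives
\[
u\le h\le Ck^{-D^2/(4s)}=o(k^{-\theta})\qquad\text{in }\overline{B_r(x)}\times(0,t_k].
\]
It follows that $k\int_0^{t_k}u^{m_3}\,dt\to0$ uniformly in $B_{r/4}(x)$. For
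$\alpha\ge1$ this is immediate, because $\theta=1/m_3$. For $\alpha<1$ it follows
from Lemma~\ref{lem:barrier} with $t_1=t_k$. Finally,
\[
0\le v_0-v(\cdot,t_k)\le V^{m_4}\,k\int_0^{t_k}u^{m_3}\,dt,
\]
which proves (ii).
\end{proof}

\end{document}
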